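# Universality with the Clifford group and one more gate: an exact criterion for qudits of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For qudits of prime dimension, every non-Clifford gate makes the Clifford group universal. In other dimensions this is false. This note determines exactly which gates succeed, for any register of qudits with arbitrary and possibly unequal dimensions, and without ancillas. Outside the prime case there are only two ways to fail. A gate may permute the joint eigenspaces of one of an explicit list of commuting Pauli families, or it may be a tensor product across coprime factors of the register. These two conditions give all of the maximal closed subgroups of the unitary group that contain the Clifford group. The proof also covers prime dimensions, and it does not use the classification of finite simple groups. As an application, universality of a diagonal gate is reduced to a condition on second differences of its phases.

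**Introduction.** Much of the theory of qubits carries over to $d$-level systems with little change. Proctor's general quantum variables [1] make this precise for the Pauli and Clifford groups and their generators. Universality is an exception. For prime $d$, the Clifford group and any further gate are universal [2,3]. For the other finite dimensions, Ref. [1] offers only a generic diagonal gate.

The closest later work is by Borda, Rincón and Galindo [4]. They show that the single-qudit Clifford group is a maximal finite group only for prime $d$. They also give universal gates in the remaining dimensions: certain phase gates and transpositions for prime powers, and controlled additions between coprime factors. They check separately that the generated group is infinite and that its adjoint action is irreducible. There are also general algorithms for testing a given gate set [5], but these do not identify the groups in which a Clifford-based set can be trapped. Some reasons for failure are known. The Clifford group is monomial in square dimensions and factorizes over coprime dimensions [6], and it is a unitary 2-design only when all the qudits have the same prime dimension [7].

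This note gives a necessary and sufficient condition for every gate set on every finite register. To my knowledge it is new for composite dimensions, even for one qudit. The prime case is the theorem of Nebe, Rains and Sloane [2]. For several qudits of odd prime dimension their proof depends on the classification of finite simple groups (see their Remark 7.4), and the proof here does not. No claim is made about continuous variables.

**Registers and Clifford gates.** On a qudit of dimension $d$, with $\omega=e^{2\pi i/d}$ and $x\in\mathbb Z(d)$, the integers modulo $d$, let

$$
X|x\rangle=|x+1\rangle,\qquad Z|x\rangle=\omega^{x}|x\rangle,\qquad P|x\rangle=\omega^{x(x+\varrho_d)/2}|x\rangle .
$$

Here $\varrho_d$ is $1$ for odd $d$ and $0$ for even $d$. The Fourier gate is denoted $F$.

A *register* consists of qudits of dimensions $d_1,\dots,d_n\ge 2$, and has total dimension $N=\prod_jd_j$. Its Pauli group is generated by the $X_j$, the $Z_j$ and all global phases. The *Clifford group* $\mathcal C$ is the normalizer of the Pauli group in $U(N)$. A set of gates is called *universal* if, together with $\mathcal C$, it generates a dense subgroup of $U(N)$.

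By the Chinese remainder theorem, a qudit splits into qudits of coprime prime-power dimensions, and this does not change the Pauli group. So each $d_j$ is taken to be a prime power, unless stated otherwise. The register is called *prime* if all the $d_j$ equal one prime.

**Two obstructions.** Choose positive integers $r=(r_1,\dots,r_n)$, not all equal to $1$, such that

$$
r_j^2\mid d_j\ \text{ for all } j,\qquad\qquad r_i\ \Big|\ r_j\ \Big|\ \frac{d_j}{d_i}\,r_i\ \text{ whenever } d_i\mid d_j. \tag{1}
$$

The operators $X_j^{d_j/r_j}$ and $Z_j^{d_j/r_j}$ then commute. They have $m=\prod_jr_j^2$ joint eigenspaces, each of dimension $N/m$. The *block group* $\mathcal B_r$ consists of all unitaries that permute these eigenspaces, so

$$
\mathcal B_r\cong U(N/m)\wr S_m .
$$

For one qudit with $d=r^2$, this is the group of monomial matrices in the basis of Ref. [6].

Next, let $N=N_1N_2$ with $N_1,N_2>1$ coprime. This divides the qudits into two sets, and it defines the *product group*

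$$
\mathcal T_{N_1,N_2}=U(N_1)\otimes U(N_2).
$$

The block groups and product groups are together called the *obstruction groups*. They are closed proper subgroups of $U(N)$, and they contain $\mathcal C$ (see Appendix A). A prime register has none.

**The universality criterion.** The main result is that nothing else can prevent universality.

> **Theorem.** For a prime register, $\mathcal C$ is a maximal closed subgroup of $U(N)$. For every other register, a set of gates is universal if and only if it is not contained in any single obstruction group. The obstruction groups are then exactly the maximal closed subgroups of $U(N)$ that contain $\mathcal C$.

Consider $n$ qudits of a common composite dimension $d$, not necessarily a prime power. The theorem says that a gate $U$ is universal if and only if both of the following hold:

1. For each $r>1$ with $r^2\mid d$, conjugation by $U$ does not preserve the algebra generated by the $X_j^{d/r}$ and $Z_j^{d/r}$.
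2. For each coprime factorization $d=ab$ with $a,b>1$, the gate is not a tensor product on $\mathbb C^{a^n}\otimes\mathbb C^{b^n}$.

If $d=p_1^{m_1}\cdots p_s^{m_s}$, then the number of conditions is

$$
\prod_{i=1}^s\left(\lfloor m_i/2\rfloor+1\right)+2^{s-1}-2,
$$

whatever the value of $n$. For $d=4,6,8,9$ there is just one. Each condition holds for $U\otimes\mathbb I$ exactly when it holds for $U$. So extra qudits of dimension $d$ never change whether a gate is universal.

**Two-designs and finite extensions.** A closed group $G\le U(N)$ is a *unitary 2-design* if it acts irreducibly by conjugation on the traceless matrices (see, e.g., Ref. [7]). The theorem rests on two results about such groups.

> **Proposition 1.** A closed group $G\supseteq\mathcal C$ is a 2-design if and only if it lies in no obstruction group.

This is proven in Appendix B, by applying Schur's method for permutation groups [8] to phase space.

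> **Proposition 2.** Let $G\le U(N)$ be a closed group that contains all global phases and the gates $F$, $P$ and $Z$ on each qudit. If $G$ is a 2-design, then either $G=U(N)$, or the register is prime and $G\subseteq\mathcal C$.

Note that no entangling Clifford gates are assumed in Proposition 2. Its content is that no unexpected finite group occurs, so infiniteness never needs a separate check. Finite 2-design groups have been listed using the classification of finite simple groups [9], but that list is not used here. Instead, Appendices D to F show directly that a finite $G$ has a normal $p$-subgroup containing Pauli operators.

The theorem now follows. Let $G\supseteq\mathcal C$ be a closed proper subgroup of $U(N)$. If the register is prime, then $G$ is a 2-design by Proposition 1, and $G=\mathcal C$ by Proposition 2. Otherwise Proposition 2 shows that $G$ is not a 2-design, and Proposition 1 places it in an obstruction group. Appendix C shows that no obstruction group contains another, so each one is maximal.

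**Diagonal gates.** Let $d$ be any composite integer, and let $R(\vartheta)|x\rangle=e^{i\vartheta(x)}|x\rangle$ for $x\in\mathbb Z(d)^n$. Write $\Delta_y\vartheta(x)=\vartheta(x+y)-\vartheta(x)$. Call a factorization $d=ab$ with $a,b>1$ *admissible* if $b\mid a$ or $\gcd(a,b)=1$. Every composite $d$ has one.

The gate $R(\vartheta)$ fails to be universal if and only if some admissible factorization satisfies

$$
\Delta_{ay}\Delta_{by'}\vartheta(x)\equiv0 \pmod{2\pi}\qquad\text{for all }x,y,y'\in\mathbb Z(d)^n. \tag{2}
$$

To see this, first suppose that $b\mid a$. Conjugation by $R(\vartheta)$ multiplies the shift by $ay$ by the diagonal operator $e^{i\Delta_{ay}\vartheta}$. The result lies in the algebra of condition 1, with $r=b$, exactly when this operator depends only on $x$ modulo $b$. That is Eq. (2). For coprime $a$ and $b$, Eq. (2) says that $e^{i\vartheta}$ is a function of $x$ modulo $a$ times a function of $x$ modulo $b$.

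This settles three standard families in every composite dimension.

- The gate $|x\rangle\mapsto\omega^{f(x)}|x\rangle$, with $f$ an integer polynomial, is never universal, because $ab$ divides $\Delta_{ay}\Delta_{by'}f$. This includes the cubic gate $\omega^{x^3}$ and the doubly controlled $Z$ gate.
- The cubic gate with $\vartheta(x)=2\pi x^3/d^4$ for $0\le x<d$, which Ref. [1] gives for prime $d$, is always universal. At $x=0$ and $y=y'=1$, the left side of Eq. (2) is $6\pi(a+b)/d^3\in(0,2\pi)$ if $d>4$, and it is $-\pi/8$ if $d=4$.
- The gate with $\vartheta(x)=2\pi x/s$ for $0\le x<d$ is universal if and only if $s\nmid d$. The left side of Eq. (2) is always an integer multiple of $2\pi d/s$, and it equals $-2\pi d/s$ at $x=d-a-b$ and $y=y'=1$. Ref. [4] treats this family for prime powers.

**Summary.** The maximal closed groups containing the Clifford group have been found for every finite qudit register. The rule that any non-Clifford gate is universal holds exactly for prime registers. For all other registers it is replaced by a finite list of block and product conditions, which can be read off from the dimensions.

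---

[1] T. J. Proctor, *Quantum information with general quantum variables: a formalism encompassing qubits, qudits, and quantum continuous variables*, arXiv preprint (March 2019).

[2] G. Nebe, E. M. Rains and N. J. A. Sloane, *The invariants of the Clifford groups*, Des. Codes Cryptogr. **24**, 99 (2001), arXiv:math/0001038.

[3] E. T. Campbell, H. Anwar and D. E. Browne, Phys. Rev. X **2**, 041021 (2012), Appendix D.

[4] A. Borda, J. Rincón and C. Galindo, *Quantum universality in composite systems: a trichotomy of Clifford resources*, arXiv:2512.20787.

[5] A. Sawicki and K. Karnas, *Criteria for universality of quantum gates*, arXiv:1610.00547.

[6] D. M. Appleby, I. Bengtsson, S. Brierley, M. Grassl, D. Gross and J.-Å. Larsson, *The monomial representations of the Clifford group*, arXiv:1102.1268.

[7] M. A. Graydon, J. Skanes-Norman and J. J. Wallman, *Clifford groups are not always 2-designs*, arXiv:2108.04200.

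[8] H. Wielandt, *Finite Permutation Groups* (Academic Press, 1964), Chapter IV.

[9] E. Bannai, G. Navarro, N. Rizo and P. H. Tiep, *Unitary t-groups*, J. Math. Soc. Japan **72**, 909 (2020).

[10] D. Gorenstein, *Finite Groups* (Harper & Row, 1968).

[11] H. F. Blichfeldt, *Finite Collineation Groups* (University of Chicago Press, 1917).

[12] G. R. Robinson, *Remarks on reduction (mod p) of finite complex linear groups*, J. Pure Appl. Algebra **94**, 307 (1994).

---

## Appendix A: Phase space

In this appendix the Clifford-invariant subgroups of phase space are found. For one qudit they appear in Ref. [6].

Let $V=\bigoplus_j\mathbb Z(d_j)^2$. For $v=(a_j,b_j)_j\in V$, let $W(v)=\bigotimes_jX^{a_j}Z^{b_j}$. These operators form an orthogonal basis of the algebra $M$ of $N\times N$ matrices, and $\mathcal C$ acts on $V$ by automorphisms. For a subgroup $K\le V$, let $\mathfrak A(K)$ be the algebra spanned by $W(K)$. Let $K^\perp$ be the set of $v$ such that $W(v)$ commutes with $\mathfrak A(K)$.

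Let $V_q$ be the summand of $V$ that belongs to the qudits of dimension $q$, and let $V_q[r]=\{v\in V_q: rv=0\}$. Two facts about Clifford gates are needed.

**(A1)** Clifford gates on the qudits of dimension $q=p^l$ act transitively on the elements of $V_q$ of any given order. Indeed, $F$ and $P$ generate $SL_2(\mathbb Z(q))$, which brings each qudit's coordinates to the form $(p^k,0)$. SUM and SWAP gates then leave only the first qudit nonzero.

**(A2)** If $d_j\mid c\,d_i$, then $|x_i,x_j\rangle\mapsto|x_i,x_j+cx_i\rangle$ is a Clifford gate. It sends $X_i$ to $X_iX_j^c$ and $Z_j$ to $Z_i^{-cd_i/d_j}Z_j$, and it fixes $X_j$ and $Z_i$.

Let $K$ be invariant and $v\in K$. By (A1), $K$ contains the difference of any two elements of $V_q$ that have the same order as the component $v_q$. Since $V_q$ has rank at least two, $v_q$ is itself such a difference. Hence $K=\bigoplus_qV_q[r_q]$ for some $r_q\mid q$. For $q\mid q'$, applying (A2) in both directions gives

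$$
r_q\mid r_{q'}\mid (q'/q)\,r_q. \tag{3}
$$

Conversely, Eq. (3) says that every homomorphism between cyclic factors of $V$ respects $K$, so it implies invariance. The subgroup $K^\perp$ is obtained by replacing each $r_q$ with $q/r_q$. Two cases are important.

- If $0\ne K\subseteq K^\perp$, then $r_q^2\mid q$. This is Eq. (1), and the normalizer of $\mathfrak A(K)$ is a block group.
- If $K\cap K^\perp=0$, then each $r_q$ is $1$ or $q$. By Eq. (3), the same choice is made for all powers of one prime. So if $K\ne0,V$, then $\mathfrak A(K)$ is the full matrix algebra of a coprime factor of the register, and its normalizer is a product group.

In general, $\mathfrak A(K)$ has center $\mathfrak A(K\cap K^\perp)$, and a unitary that normalizes an algebra also normalizes its center. Therefore:

**(A3)** If $K\neq0,V$ is invariant, then the normalizer of $\mathfrak A(K)$ lies in an obstruction group.

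Now fix a prime $p\mid N$. Let $q$ be the largest power of $p$ among the $d_j$, and put $V_*=V_q[p]$. Write $V=V^{(p)}\oplus V'$, where $V^{(p)}$ is the $p$-primary part.

**(A4)** For $y\in V'$, the set $y+(V_*\setminus\{0\})$ lies in one Clifford orbit. If the $V^{(p)}$ component of $v$ is not in $V_*$, then all of $v+V_*$ lies in one orbit.

The first statement follows from (A1). So does the second when $v_q\notin V_*$, since all elements of $v_q+V_*$ then have the same order.

In the remaining case, $v_{q'}\neq0$ for some smaller power $q'$ of $p$. By (A1), it is enough to connect the element of $v+V_*$ with $v_q=0$ to one with $v_q\ne0$. Again by (A1), assume that $v_{q'}$ corresponds to $X_i^{p^k}$ on a single qudit $i$, with $p^k<q'$. Apply (A2) with $c=q/p^{k+1}$ and a target qudit $j$ of dimension $q$. This multiplies $W(v)$ by $X_j^{q/p}$, as required.

## Appendix B: Two-designs

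In this appendix Proposition 1 is proven. An obstruction group preserves a proper non-scalar subalgebra of $M$, so no subgroup of it is a 2-design. It remains to prove the converse.

Let $G\supseteq\mathcal C$. The $W(v)$ are eigenvectors for conjugation by the Pauli group, with distinct characters. So every $G$-invariant subspace of $M$ is spanned by some of them. The irreducible subspaces therefore partition $V$ into *classes*. Each class is a union of Clifford orbits, and $\{0\}$ is a class. Taking adjoints shows that the negative of a class is a class.

A function $f$ on $V$ is constant on classes exactly when the map $W(v)\mapsto f(v)W(v)$ commutes with conjugation by $G$. The trace form is invariant, so this is equivalent to the $G$-invariance of the tensor

$$
\tau_f=\sum_vf(v)\,W(v)\otimes W(v)^\dagger .
$$

The product $(A\otimes B)\circ(A'\otimes B')=AA'\otimes B'B$ commutes with the action of $G$. It satisfies $\tau_f\circ\tau_h=\tau_{f*h}$, where $*$ denotes convolution on $V$. Hence the functions that are constant on classes are closed under convolution. That is, they form a Schur ring [8].

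Let $\Omega$ be a union of classes, with indicator function $1_\Omega$. The subgroup generated by $\Omega$ is the support of a high convolution power of $1_{\Omega\cup\{0\}}$. The stabilizer $\{k:\Omega+k=\Omega\}$ is the set on which $1_\Omega*1_{-\Omega}$ equals $|\Omega|$. So both of these subgroups are unions of classes.

Now suppose that $G$ lies in no obstruction group. By (A3), the only subgroups that are unions of classes are $0$ and $V$. Let $\Omega$ be a nonzero class, and use the notation of (A4).

Choose a power $Q\ge q$ of $p$ with $Q\equiv1$ modulo $|V'|$. Multiplication by $Q$ is then the projection onto $V'$. Raising to the power $Q$ is additive in the group ring $\mathbb F_p[V]$. So, modulo $p$, the $Q$-th convolution power of $1_\Omega$ vanishes outside $V'$, and at $y\in V'$ it equals $|\Omega\cap(y+V^{(p)})|$. The set on which it is nonzero modulo $p$ is a union of classes. This set generates a subgroup of $V'\ne V$, which must be trivial. Thus

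$$
|\Omega\cap(y+V^{(p)})|\equiv0\pmod p\qquad\text{for }0\ne y\in V'.
$$

By (A4), the part of this intersection outside $y+V_*$ is a union of cosets of $V_*$. Hence $p$ divides $|\Omega\cap(y+V_*)|$. Again by (A4), this number is $0$, $1$, $|V_*|-1$ or $|V_*|$, so it is $0$ or $|V_*|$. It follows that $\Omega\setminus V_*$ is a union of cosets of $V_*$.

If $\Omega$ were disjoint from $V_*$, its stabilizer would contain $V_*$, and so would equal $V$. This is impossible because $0\notin\Omega$. So every nonzero class meets the single orbit $V_*\setminus\{0\}$. There is therefore only one nonzero class, and $G$ is a 2-design.

## Appendix C: The obstruction groups are incomparable

Consider the block group defined by a subgroup $0\neq K\subseteq K^\perp$. Its invariant decomposition of $M$ has four parts:

- the scalars;
- the traceless combinations of the block projectors;
- the sum of the traceless diagonal blocks, which is zero if $K=K^\perp$;
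- the sum of the off-diagonal blocks.

The second part is the standard irreducible representation of $S_m$. Each of the last two is a sum of inequivalent irreducible representations of $U(N/m)^m$, permuted transitively by $S_m$, and so is irreducible. The nonzero classes are therefore $K\setminus\{0\}$, $K^\perp\setminus K$ and $V\setminus K^\perp$.

For a product group, with $V=K\oplus K^\perp$, the nonzero classes are $K\setminus\{0\}$, $K^\perp\setminus\{0\}$ and the remainder.

In both cases the only subgroups that are unions of classes are $0$, $K$, $K^\perp$ and $V$. So a containment between two obstruction groups forces their pairs $\{K,K^\perp\}$ to agree, and then they are the same obstruction.

## Appendix D: Tools for finite groups

This appendix sets up the proof of Proposition 2. Let $G$ satisfy its hypotheses, and let $\bar G=G/U(1)$. If $\bar G$ is infinite, its complexified Lie algebra is a nonzero invariant space of traceless matrices, and so $G=U(N)$. From now on, assume that $\bar G$ is finite.

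Let $\Gamma=\{g\in G:(\det g)^L=1\}$, with $L$ chosen so that $\Gamma$ contains $F$, $P$ and $Z$ on every qudit. Then $\Gamma$ is finite and $G=U(1)\Gamma$. The 2-design property is used in the following form:

**(D1)** A $\Gamma$-invariant subspace of $M$ that contains $\mathbb I$ and a non-scalar matrix is all of $M$.

Write $O_p(\Gamma)$ for the largest normal $p$-subgroup of $\Gamma$. The following classical results are used.

- *Baer–Suzuki* [10, Theorem 3.8.2]. If $u$ and $u'$ generate a $p$-group for every conjugate $u'$ of $u$, then $u\in O_p(\Gamma)$.
- *Dickson* [10, Theorem 2.8.4]. Let $p\geq5$, and let $\mu\ne0$ be algebraic over $\mathbb F_p$. Then $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \mu&1\end{smallmatrix}\right)$ generate $SL_2(\mathbb F_p(\mu))$.
- *Jordan's lemma.* Two orthogonal projectors $e,e'$ split the space into invariant blocks of dimension one or two. On an irreducible block of dimension two they have rank one and distinct Bloch axes. There, $\operatorname{tr}(ee')=(1+\cos\alpha)/2$, where $\alpha$ is the angle between their Bloch vectors.

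The first lemma is a case of Blichfeldt's theorem on primitive groups [11]. A proof is included for completeness.

**Lemma 1.** *No $g\in\Gamma\setminus\{\mathbb I\}$ has $1$ as an eigenvalue and all its eigenvalues in $\{1,e^{\pm i\pi/3}\}$.*

*Proof.* Suppose that $g$ exists. Among the nonzero intersections of fixed spaces of conjugates of $g$, take those of least dimension. They are permuted by $\Gamma$, and distinct ones meet trivially. If they were mutually orthogonal, their projectors and $\mathbb I$ would span a commutative invariant space, contrary to (D1).

So choose two of them, $Y\ne Y'$, and a unit vector $\psi\in Y$, to minimize $s=\operatorname{dist}(\psi,Y')$. Then $0<s<1$. Some conjugate $g'$ fixes $Y'$ pointwise but does not fix $Y$ pointwise. By minimality of dimension, $g'$ fixes no nonzero vector of $Y$.

Since $\|g'-\mathbb I\|\le1$, we have $\|g'\psi-\psi\|\le s$. Hence

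$$
\operatorname{dist}(\psi,g'Y)^2\le1-(1-s^2/2)^2<s^2 ,
$$

which forces $g'Y=Y$. Then $Y$ is spanned by eigenvectors of $g'$ with eigenvalues other than $1$. So $Y\perp Y'$, contradicting $s<1$. ∎

**Lemma 2.** *Let $H$ be a finite group, and let $H^\infty$ be the last term of its derived series. Let $\rho_1,\dots,\rho_l$ be two-dimensional representations of $H$ over a field of characteristic other than $2$ and $3$. Suppose that each $\rho_j(H^\infty)$ is trivial or isomorphic to $SL_2$ of a finite field of characteristic at least $5$, and that they are not all trivial. Then there is $h\in H^\infty$ such that each $\rho_j(h)$ is the identity or has the two primitive sixth roots of unity as eigenvalues, and the latter occurs at least once.*

*Proof.* Pass to the image $H_0$ of $H^\infty$ under $\bigoplus_j\rho_j$. It is perfect, so each $\rho_j$ takes values of determinant one. The only involution of determinant one is $-\mathbb I$. Hence every proper normal subgroup of $\rho_j(H_0)$ lies in $\{\pm\mathbb I\}$.

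Let $Q$ be minimal among the non-solvable normal subgroups of $H_0$. It is perfect, so each $\rho_j(Q)$ is trivial or equal to $\rho_j(H_0)$. When $\rho_j(Q)$ is nontrivial, $Q\cap\rho_j^{-1}(\pm\mathbb I)$ is normal in $H_0$ and proper in $Q$, and so it is solvable. It therefore equals $Q_0=Q\cap\{\pm\mathbb I\}^l$, independently of $j$.

Choose $w,y\in Q$ of orders $2$ and $3$ modulo $Q_0$. After squaring $y$, we may assume that $y^3=1$. Whenever $\rho_j(Q)$ is nontrivial, $\rho_j(w)^2=-\mathbb I$ and $\rho_j(y)$ has order $3$. Take $h$ to be a preimage of $w^2y$. ∎

For a subfield $k\subset\mathbb C$, a *$k$-form* of $M$ is the $k$-span of a $\mathbb C$-basis of $M$.

**Lemma 3.** *If $\Gamma$ normalizes a $k$-form of $M$ that is a unital algebra, then $e^{2\pi i/d_j}\in k$ for every $j$.*

*Proof.* The form is a central simple $k$-algebra. By the Skolem–Noether theorem, $X_j$ and $Z_j$ are scalar multiples of invertible elements of it. So it contains $Z_jX_jZ_j^{-1}X_j^{-1}=e^{2\pi i/d_j}\,\mathbb I$, and its only scalars are those in $k$. ∎

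Reduction modulo $p$ is also needed. Let $\mathcal O\subset\mathbb C$ be a valuation ring whose maximal ideal $\mathfrak m$ contains $p$. It contains all algebraic integers, and its residue field is algebraically closed. A finite matrix group preserves a free $\mathcal O$-lattice of rank $N$, so it can be reduced modulo $\mathfrak m$. Reduction is injective on roots of unity of order prime to $p$. Hence an element with unipotent reduction has $p$-power order.

## Appendix E: A normal $p$-subgroup

Choose a prime $p\mid N$ as follows. Take $p=2$ if $N$ is even. Otherwise take $p\geq5$ if possible. In the remaining case $N$ is a power of $3$, and $p=3$. Put $\eta=e^{2\pi i/p}$.

On any qudit whose dimension $d$ is a power of $p$, the group $\Gamma$ contains the diagonal gates

$$
u=Z^{d/p}=\eta^{x},\qquad
t=\begin{cases}P^{d/2}=i^{x^2}& p=2,\\ P^{2d/p}Z^{-d/p}=\eta^{x^2}& p\text{ odd}.\end{cases}
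$$

In this appendix it is shown that

$$
u\in O_p(\Gamma)\quad\text{for every such qudit.} \tag{4}
$$

**Even $N$.** Here $t=\mathbb I+(i-1)e$, where $e=(\mathbb I-u)/2$, and $t^2=u$. Let $t'$, $e'$ and $u'$ be the conjugates of these operators by one element of $\Gamma$.

On a two-dimensional Jordan block, $t$ and $t'$ act as quarter turns about distinct axes, and they generate a finite rotation group. The only finite rotation group with two such axes is the octahedral group, so the axes are perpendicular. Thus $u$ and $u'$ anticommute on these blocks, and they commute on the others. So $(uu')^4=\mathbb I$, and $\langle u,u'\rangle$ is a $2$-group. The Baer–Suzuki theorem gives Eq. (4).

**Odd $N$, with $p\ge5$.** This case combines quadratic action modulo $p$ with Blichfeldt's theorem, an idea from the theory of finite linear groups (see Ref. [12]). Put $\lambda=\eta-1$ and $\Lambda=\mathbb Z_{(p)}[\eta]\subset\mathcal O$. In $\Lambda$, the prime $p$ is a unit times $\lambda^{p-1}$. The first step is to show that

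$$
u+u^{-1}-2\in\lambda\,\Lambda[t]. \tag{5}
$$

Regard $u$ and $t$ as functions of $x\in\mathbb F_p$. Modulo $p$, the exponential and logarithm series, truncated after degree $p-2$, are inverse isomorphisms between $\lambda\Lambda$ and $1+\lambda\Lambda$. Let $\ell=\log\eta\in\lambda\Lambda$. Then $u\equiv\exp(x\ell)$ and $\log t\equiv x^2\ell$, so

$$
u+u^{-1}-2=\sum_{k=1}^{(p-3)/2}\frac{2\,\ell^k(\log t)^k}{(2k)!}+pf ,
$$

where $f$ is a $\Lambda$-valued function of $x^2$. The sum lies in $\lambda\Lambda[t]$. The function $t$ takes $(p+1)/2$ values, one for each value of $x^2$, and their differences are unit multiples of $\lambda$. Lagrange interpolation therefore gives $\lambda^{(p-1)/2}f\in\Lambda[t]$. So $pf\in\lambda\Lambda[t]$, which proves Eq. (5).

Now reduce a $\Gamma$-invariant lattice modulo $\mathfrak m$. By Eq. (5), $A=u-\mathbb I$ has square zero on the reduction. So does $B=u'-\mathbb I$, for any conjugate $u'$. Let $H=\langle u,u'\rangle$.

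The operator $AB+BA$ commutes with $A$ and $B$, so it is a scalar on each composition factor of $H$. The algebra acting on that factor is then spanned by $\mathbb I$, $A$, $B$ and $AB$, so the factor has dimension at most two. One-dimensional factors are trivial. On a two-dimensional factor, $u$ and $u'$ have the form in Dickson's theorem, and $H$ acts as $SL_2(\mathbb F_p(\mu))$.

Suppose that a two-dimensional factor occurs, and let $h$ be given by Lemma 2. Replace $h$ by $h^{p^k}$, with $k$ large and even, so that its order is prime to $p$. Its complex eigenvalues then lie in $\{1,e^{\pm i\pi/3}\}$, and they are not all $1$. Because $N$ is odd, there is a one-dimensional factor, so $1$ is an eigenvalue. This contradicts Lemma 1.

Hence all the factors are trivial, and $H$ is a $p$-group. The Baer–Suzuki theorem gives Eq. (4).

**$N$ a power of $3$.** Let $D$ be the set of all $\Gamma$-conjugates of the spectral projectors of the gates $u$, taken over all qudits. For each $e\in D$, the gate $\eta^e=\mathbb I+(\eta-1)e$ lies in $\Gamma$. Indeed, $\eta t^{-1}$ has this form, and $X$ permutes the three spectral projectors of $u$. The argument has three steps.

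*Step 1: overlaps are rational.* Let $e,e'\in D$. On a two-dimensional Jordan block, $\eta^e$ and $\eta^{e'}$ are threefold rotations about distinct axes. So they generate the tetrahedral or the icosahedral rotation group.

Put $H=\langle\eta^e,\eta^{e'}\rangle$. Then $H^\infty$ acts trivially on tetrahedral and one-dimensional blocks. On icosahedral blocks it acts as the binary icosahedral group $SL_2(\mathbb F_5)$. A one-dimensional block exists because $N$ is odd, so Lemmas 1 and 2 exclude icosahedral blocks. Tetrahedral axes have $\cos\alpha=\pm1/3$. Hence $\operatorname{tr}(ee')\in\mathbb Q$.

*Step 2: every qudit is a qutrit.* Let $k=\mathbb Q(\eta)$, and let $\mathfrak D$ be the $k$-span of $D$. By (D1), $D$ spans $M$ over $\mathbb C$. By Step 1, every element of $D$ has rational coordinates in a basis chosen from $D$. So $\mathfrak D$ is a $\Gamma$-invariant $k$-form of $M$, and the trace form is $k$-valued on it.

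The maps $A\mapsto eA(\mathbb I-e)$ and $A\mapsto(\mathbb I-e)Ae$ are spectral projections of conjugation by $\eta^e$, with eigenvalues $\eta$ and $\bar\eta$. They therefore preserve $\mathfrak D$. Their difference is $A\mapsto[e,A]$, so $\mathfrak D$ is closed under commutators.

Any $e_0\in D$ belongs to an orthogonal triple in $D$ with $e_0+e_1+e_2=\mathbb I$. Composing the maps above shows that $A\mapsto e_aAe_b$ preserves $\mathfrak D$ for $a\ne b$. The subspace $e_0Me_0$ is the solution set of

$$
e_aAe_b=0\ \ (a\ne b),\qquad[A,e_1\mathfrak De_2]=0,\qquad\operatorname{tr}(e_1A)=0 .
$$

Indeed, the first two conditions give $A=e_0Ae_0+c(e_1+e_2)$, and the third gives $c=0$. These linear equations are defined over $k$, and there are similar ones for $e_1$ and $e_2$. Hence

$$
\mathfrak D=\bigoplus_{a,b}(\mathfrak D\cap e_aMe_b),
$$

and so $e_0\mathfrak D\subseteq\mathfrak D$. Thus $\mathfrak D$ is a unital algebra, and Lemma 3 shows that every $d_j$ is $3$. The algebra $\mathfrak D$ now contains each $Z_j=u$ and its conjugate $X_j$. So it consists of all matrices with entries in $k$.

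*Step 3: an invariant lattice.* Let $\Gamma_0$ be generated by the $\eta^e$ with $e\in D$. It is normal in $\Gamma$, it contains every $Z_j$, and its matrices have entries in $k$. Put $\theta=\eta-\bar\eta$, so that $\theta^2=-3$. On one qutrit define

$$
f_{-1}=|0\rangle,\qquad f_0=|1\rangle-|2\rangle,\qquad f_1=|0\rangle+|1\rangle+|2\rangle .
$$

Each operator $\theta^{-a}|f_a\rangle\langle f_a|$ lies in the $\mathbb Z[\eta]$-span of $\Gamma$. For $a=0$ it equals $\mathbb I-F^2$. For $a=\pm1$ it equals $\mp\theta e$ for some $e\in D$, and $\theta e$ is a unit multiple of $\eta^e-\mathbb I$.

For $\alpha\in\{-1,0,1\}^n$, put $f_\alpha=\bigotimes_jf_{\alpha_j}$ and $|\alpha|=\sum_j\alpha_j$. Then $\theta^{-|\alpha|}|f_\alpha\rangle\langle f_\alpha|$ also lies in that span. For $g\in\Gamma_0$, let $z=\langle f_\alpha|g|f_\beta\rangle\in k$. Traces of elements of $\Gamma$ are algebraic integers, so

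$$
\theta^{-|\alpha|-|\beta|}\,z\bar z=\theta^{-|\alpha|-|\beta|}\operatorname{tr}\left(|f_\alpha\rangle\langle f_\alpha|\,g\,|f_\beta\rangle\langle f_\beta|\,g^{-1}\right)\in\mathcal O .
$$

The field $k$ has only one prime above $3$, so $z$ and $\bar z$ have the same valuation. Fix a square root of $\theta$. It follows that the matrix

$$
J(g)_{\alpha\beta}=\theta^{-(|\alpha|+|\beta|)/2}\langle f_\alpha|g|f_\beta\rangle
$$

has entries in $\mathcal O$. Moreover,

$$
J(\mathbb I)=\begin{pmatrix}\theta&0&1\\0&2&0\\1&0&-\theta\end{pmatrix}^{\otimes n}
$$

is invertible over $\mathcal O$, since each factor has determinant $4$. In the basis $b_\alpha=\theta^{-|\alpha|/2}f_\alpha$, the matrix of $g$ is $J(\mathbb I)^{-1}J(g)$. So $\Gamma_0$ preserves the $\mathcal O$-lattice spanned by the $b_\alpha$.

On one qutrit, $Zb_{-1}=b_{-1}$ and

$$
Zb_0=\tfrac12\left(-b_0+\theta^{3/2}b_1-\theta^{1/2}b_{-1}\right),\qquad
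Zb_1=\tfrac12\left(-b_1+\theta^{1/2}b_0-\theta\, b_{-1}\right).
$$

Since $-1/2\equiv1$ modulo $3$, every $Z_j$ reduces to the identity. The kernel of reduction is a normal $3$-subgroup of $\Gamma_0$. Hence $Z_j\in O_3(\Gamma_0)\subseteq O_3(\Gamma)$, which is Eq. (4).

## Appendix F: Identifying the finite group

In this appendix the proof of Proposition 2 is completed. By Eq. (4), $O_p(\bar G)$ is nontrivial. Let $E$ be a minimal normal subgroup of $\bar G$ inside it. Then $E$ is an elementary abelian $p$-group. Let $\hat E$ be its preimage in $G$.

By (D1), $\hat E$ spans $M$. So the center of $\hat E$ consists of scalars, and commutators define a nondegenerate symplectic form $(\cdot,\cdot)$ on $E$ with values in $\mathbb F_p$. Representatives of the elements of $E$ are eigenvectors for conjugation by $\hat E$, with distinct characters, so they form a basis of $M$. Thus $|E|=N^2$, and every $d_j$ is a power of $p$. It also follows that any unitary commuting with $\hat E$ up to phases belongs to $\hat E$.

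The fixed points of $O_p(\bar G)$ on $E$ form a nontrivial normal subgroup of $\bar G$, so they are all of $E$. Hence $O_p(\bar G)=E$. By Eq. (4), $\hat E$ contains the gate $u$ of every qudit. The next step is to show that every $d_j$ equals $p$.

Suppose that $p$ is odd. The elements $w\in\hat E$ with $w^p=\mathbb I$ form a $G$-invariant group. This group maps onto $E$, and its scalars are the $p$-th roots of unity. Its $\mathbb Q(\eta)$-span is therefore a $\mathbb Q(\eta)$-form of $M$ and an algebra. Lemma 3 gives $e^{2\pi i/d_j}\in\mathbb Q(\eta)$, so $d_j=p$.

Suppose instead that $p=2$, and that some qudit has dimension $d\ge4$. On this qudit $t=h^2$, with $h=P^{d/4}$. Conjugation by $t$ fixes any $w\in\hat E$ that commutes with $u$, and sends every other $w$ to $-iuw$. Writing $E$ additively, this says that $h^2x=x+(x,u)u$. In particular $h^4$ acts trivially. Since $h$ fixes $u$, we get $h^{-1}x=hx+(x,u)u$. The form is invariant under $h$, so

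$$
(x,hx)=(h^{-1}x,x)=(hx,x)+(x,u)^2 .
$$

The form is symmetric in characteristic two, so $(x,u)=0$ for every $x$. This contradicts nondegeneracy, and so $d_j=2$ for all $j$.

The register is therefore prime. The group $\hat E$ contains every $Z_j$, and hence also its conjugate $X_j$. Since $|E|=N^2$, the group $\hat E$ is the Pauli group. It is normal in $G$, so $G\subseteq\mathcal C$. ∎
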